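# Splitting a diagonal arrangement by forgetting one coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that, under a dimension condition, the suspension of a diagonal arrangement in $X^m$ is a wedge of suspended smash powers of $X$. We give a short proof that uses only elementary properties of mapping cones. It does not need $X$ to be connected, and it replaces the dimension condition by a weaker condition that is sharp.

## 1. The theorem

Spaces are compactly generated weak Hausdorff, basepoints are nondegenerate, and cones and suspensions are reduced. A simplicial complex $K$ on $[m]=\{1,\dots,m\}$ is a family of subsets of $[m]$ that contains $\emptyset$ and is closed under taking subsets. Singletons need not be faces. For a based space $X$, put

$$\Delta_\sigma(X)=\{x\in X^m : x_i=x_j\text{ for all }i,j\notin\sigma\},\qquad \Delta_K(X)=\bigcup_{\sigma\in K}\Delta_\sigma(X).$$

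Let $\widehat X^k$ be the $k$-fold smash power of $X$ for $k\ge1$, let $\widehat X^0$ be a point, and put

$$W_K=\bigvee_{\sigma\in K}\bigl(\widehat X^{|\sigma|}\vee\widehat X^{|\sigma|+1}\bigr).$$

**Theorem 1.** *Let $X$ have the homotopy type of a CW complex. If $\sigma\cup\tau\ne[m]$ for all $\sigma,\tau\in K$, then*

$$\Sigma\Delta_K(X)\simeq\Sigma W_K.$$

*In particular, this holds if $2(\dim K+1)<m$.*

### Previous results

Labassi [La] obtained such a splitting when $K$ is a skeleton of the full simplex and $2(\dim K+1)<m$. Answering a question of Kallel, Iriye and Kishimoto proved Theorem 1 for connected $X$ and every $K$ with $2(\dim K+1)<m$. This is the main theorem of [IK1] and Theorem 4.1 of [IK2].

Their argument is the only earlier proof for general $K$ that I know. It has four parts.

1. Puppe's theorem on homotopy colimits of fibrations gives a homotopy fibration $X^K\to\Delta_K(X)\to X$, whose fibre is a polyhedral product.
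2. The fibre splits naturally after suspension, by the theorem of Bahri, Bendersky, Cohen and Gitler [BBCG].
3. The fibration is trivial for H-spaces. Comparing $X$ with $\Omega\Sigma X$ and using part 2 gives a retraction of the suspended fibre inclusion.
4. A Leray–Hirsch type lemma, proved by a homology induction over the skeleta of the base, splits the suspended total space.

### What is new

The proof in Section 2 needs none of these four parts. It uses no fibration, loop space, homology calculation or earlier decomposition theorem.

The idea is to take the mapping cone of the *projection* that forgets a coordinate. Diagonal arrangements are harder to handle than polyhedral products because their inclusions involve diagonal maps. The cone of the projection does not depend on which section the projection has, so it can be computed directly.

Theorem 1 also has weaker hypotheses than the earlier result, and Section 3 shows that its condition on $K$ is sharp. Section 4 treats the other decomposition in [IK2], which concerns diagrams over posets. Neither section is needed for Theorem 1.

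Some ingredients are borrowed. The extra coordinate $x_0$ below is Iriye and Kishimoto's map $\Delta_K(X)\to X$. Induction on the deletion and link of a vertex is a standard device for polyhedral products; see for example [PT]. Lemma 2 is folklore.

## 2. Proof of Theorem 1

Write $C_f=V\cup_f CU$ for the mapping cone of a based map $f\colon U\to V$ of CW complexes. We use the following textbook facts ([H, Chapter 0], [M, Chapters 8 and 16]).

* **(a)** If $j\colon V\to C_f$ is the inclusion, then $jf$ is null-homotopic and $C_j\simeq\Sigma U$.
* **(b)** The homotopy type of $C_f$ is unchanged if $f$ is deformed by a homotopy or followed by a homotopy equivalence. If $f$ is the inclusion of a subcomplex, then $C_f\simeq V/U$.
* **(c)** A based space of CW homotopy type is based homotopy equivalent to the realization of its singular simplicial set. Realization preserves finite products and takes simplicial subsets to subcomplexes.

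**Lemma 2.** *If a based map $p\colon E\to A$ of CW complexes has a based section $s$, then $\Sigma E\simeq\Sigma A\vee C_p$.*

*Proof.* The inclusion $j\colon A\to C_p$ equals $(jp)s$, so it is null-homotopic. Hence $\Sigma E\simeq C_j\simeq C_p\vee\Sigma A$. ∎

For example, let $B$ be a based CW complex and let $B_+$ be $B$ with a disjoint basepoint. The cone of the collapse $B_+\to S^0$ is the unreduced suspension of $B$. So the lemma gives the familiar equivalence

$$\Sigma(B_+)\simeq S^1\vee\Sigma B. \tag{1}$$

### Step 1. Record the repeated value

For any simplicial complex $K$ on $[m]$, where $m\geq 0$, define

$$D_K=\bigl\{(x_0,x_1,\dots,x_m)\in X^{m+1} : \{i: x_i\ne x_0\}\in K\bigr\},$$

with basepoint $(*,\dots,*)$.

Maps and homotopies of $X$ act coordinatewise on $\Delta_K(X)$, $D_K$ and $W_K$. By (c) we may therefore assume that $X=|S|$ for a based simplicial set $S$. Each locus $x_i=x_j$ is then a subcomplex of $X^k=|S^k|$. So is any finite union of intersections of such loci, such as $D_K$.

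Under the hypothesis of Theorem 1, forgetting $x_0$ is a homeomorphism $D_K\to\Delta_K(X)$. Its inverse is given on the closed set $\Delta_\sigma(X)$ by $x\mapsto(x_j,x)$, for any $j\notin\sigma$. The formulas for $\sigma$ and $\tau$ agree on the overlap because we can choose $j\notin\sigma\cup\tau$.

It now suffices to prove that

$$\Sigma D_K\simeq\Sigma W_K\quad\text{for every simplicial complex }K. \tag{2}$$

### Step 2. Forget the last coordinate

We prove (2) by induction on $m$. If $m=0$, then $D_K=X=W_K$.

For $m\ge1$, consider the deletion and the link of $m$:

$$J=\{\sigma\subset[m-1]:\sigma\in K\},\qquad L=\{\sigma\subset[m-1]:\sigma\cup\{m\}\in K\}.$$

Forgetting $x_m$ gives a map $p\colon D_K\to D_J$ with the section

$$s(x_0,\dots,x_{m-1})=(x_0,\dots,x_{m-1},x_0).$$

If $\{m\}\notin K$, then $p$ is a homeomorphism and $W_K=W_J$, so we are done by induction.

Otherwise $L\subset J$ are simplicial complexes on $[m-1]$. Separating the cases $x_m=x_0$ and $x_m\neq x_0$ shows that

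$$D_K=s(D_J)\cup(D_L\times X),\qquad s(D_J)\cap(D_L\times X)=s(D_L).$$

Thus the left square in the following diagram is a pushout. The vertical maps are inclusions of subcomplexes.

$$\begin{array}{ccccc}
D_L&\xrightarrow{\ s\ }&D_L\times X&\xrightarrow{\ \mathrm{pr}\ }&D_L\\
\downarrow&&\downarrow&&\downarrow\\
D_J&\xrightarrow{\ s\ }&D_K&\xrightarrow{\ p\ }&D_J
\end{array}$$

Both rows compose to the identity, so the outer rectangle is a pushout. Hence so is the right square. It follows that

$$C_p=D_L\cup_{D_L\times X}CD_K\simeq D_L\cup_{D_L\times X}C(D_L\times X)=C_{\mathrm{pr}},$$

because the cone $CD_K$ deformation retracts onto its contractible subcomplex $C(D_L\times X)$.

The map $\mathrm{pr}$ is the inclusion $D_L\times X\subset D_L\times CX$ followed by a homotopy equivalence. By (b) and (1),

$$C_{\mathrm{pr}}\simeq\frac{D_L\times CX}{D_L\times X}=(D_L)_+\wedge\Sigma X\simeq(S^1\vee\Sigma D_L)\wedge X.$$

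Lemma 2, applied to $p$, and the induction hypothesis now give

$$\Sigma D_K\simeq\Sigma D_J\vee\Sigma X\vee\bigl((\Sigma D_L)\wedge X\bigr)\simeq\Sigma\bigl(W_J\vee X\vee(W_L\wedge X)\bigr).$$

Here $W_J$ is the part of $W_K$ indexed by the faces that do not contain $m$. The remaining terms are

$$X\vee(W_L\wedge X)=\bigvee_{\sigma\in L}\bigl(\widehat X^{|\sigma|+1}\vee\widehat X^{|\sigma|+2}\bigr),$$

where the separate copy of $X$ supplies the first summand for $\sigma=\emptyset$. This is the part of $W_K$ indexed by the faces $\sigma\cup\{m\}$. This proves (2), and with it Theorem 1. ∎

## 3. The condition on $K$ is sharp

**Proposition 3.** *If $\sigma\cup\tau=[m]$ for some $\sigma,\tau\in K$, then the conclusion of Theorem 1 fails for $X=S^2$.*

*Proof.* Let $N$ be the number of faces of $K$, including $\emptyset$. For $X=S^2$ we have $\chi(W_K)=2N$.

Every intersection of diagonal subspaces is a power of $X$, with an exponent that does not depend on $X$. By inclusion–exclusion, for a finite polyhedron $X$ the number $\chi(\Delta_K(X))$ depends only on $K$ and $\chi(X)$. Hence $\chi(\Delta_K(S^2))$ is the number of points of $\Delta_K(\{0,1\})$.

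These points are the indicator functions of faces and of complements of faces. The set $\sigma$ is both a face and the complement of a face, since $[m]\setminus\sigma\subset\tau$. So there are fewer than $2N$ points. ∎

## 4. The decomposition for diagrams over posets

The other decomposition in [IK2] is Theorem 2.3, a generalization of James's retractile argument [J]. It supplies part 2 of the earlier proof. For completeness we give a direct proof of it.

The splitting map is that of Iriye and Kishimoto, and the simplification here is modest. We avoid their auxiliary diagrams and their appeal to a splitting theorem of Hilton, Mislin and Roitberg. One hypothesis that their proof uses must be stated explicitly; see Remark 5.

Let $P=\coprod_{k\ge0}P^k$ be a graded poset in which any two elements have a meet $p\wedge q$. Assume that $P^{\le n}$ is finite, as the sum defining the map in [IK2] implicitly does. Let $Z$ be a functor from $P$ to based spaces, and use the following notation:

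* $F_k$ is the colimit of $Z$ over $P^{\le k}$.
* $Q_p$ is $Z_p$ with the images of all $Z_q$, $q<p$, collapsed to the basepoint.
* $\iota_{r,q}\colon\Sigma Z_q\to\Sigma Z_r$ and $\pi_p\colon\Sigma Z_p\to\Sigma Q_p$ are the suspended structure maps and quotient maps.

**Theorem 4** (Iriye–Kishimoto). *Suppose that $F_{k-1}\to F_k$ is a cofibration for $1\le k\le n$. Suppose also that the maps $\iota_{r,q}$ have retractions $\rho_{q,r}$ satisfying*

$$\rho_{p\wedge r,r}\,\iota_{r,q}=\iota_{p\wedge r,p\wedge q}\,\rho_{p\wedge q,q}\qquad\text{for all }p\text{ and all }q\le r. \tag{3}$$

*Then $\Sigma F_n\simeq\bigvee_{p\in P^{\le n}}\Sigma Q_p$, naturally for maps of diagrams that preserve the retractions.*

*Proof.* Define $e_p\colon\Sigma F_n\to\Sigma Q_p$ on $\Sigma Z_q$ to be $\pi_p\rho_{p,q}$ if $p\le q$, and constant otherwise. These maps are compatible by (3), since $\pi_p\iota_{p,p\wedge q}$ is constant when $p\not\le q$.

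Order $P^{\le n}$ linearly by increasing grade, and take all sums in that order. We claim that for each $k\le n$ and every based space $Y$, the function

$$\prod_{p\in P^{\le k}}[\Sigma Q_p,Y]\longrightarrow[\Sigma F_k,Y],\qquad (f_p)\longmapsto\sum_p f_p\,e_p|_{\Sigma F_k}$$

is a bijection. This is clear for $k=0$, since $F_0=\bigvee_{p\in P^0}Q_p$.

Assume the claim for $k-1$. The $e_p$ are defined on $\Sigma F_k$, so the restriction $[\Sigma F_k,Y]\to[\Sigma F_{k-1},Y]$ is onto. The same holds with $\Omega Y$ in place of $Y$. Since $F_k/F_{k-1}=\bigvee_{p\in P^k}Q_p$, the cofibre sequence gives a short exact sequence of groups

$$1\to\prod_{p\in P^k}[\Sigma Q_p,Y]\to[\Sigma F_k,Y]\to[\Sigma F_{k-1},Y]\to1.$$

The injection is $(f_p)\mapsto\sum_{p\in P^k}f_pe_p$, because for $p\in P^k$ the map $e_p|_{\Sigma F_k}$ is the suspended collapse onto $Q_p$. By induction, the sums over $P^{\le k-1}$ represent each coset of its image exactly once. This proves the claim for $k$.

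By the Yoneda lemma, $\sum_p e_p\colon\Sigma F_n\to\bigvee_p\Sigma Q_p$ is a homotopy equivalence. It is natural because each $e_p$ is. ∎

**Remark 5.** Identity (3) is used in the proof of [IK2, Lemma 2.5], and it holds for the coordinate projections of polyhedral products. However, Definition 2.2 of [IK2] imposes compatibility only along chains $p<q<r$, which is not enough.

To see this, take $P=2^{\{1,2\}}$ and $Z_\emptyset=*$. Let $Z_{\{1\}}$ and $Z_{\{2\}}$ be the two ends of the reduced cylinder $Z_{\{1,2\}}=S^1\wedge[0,1]_+$, with the projections as retractions. The conditions along chains hold because they compare maps to a point. The conclusion would be $S^2\simeq S^2\vee S^2\vee S^3$, which is false.

## References

Statement numbers for [IK2] refer to its arXiv version.

**[BBCG]** A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, *The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces*, Adv. Math. **225** (2010), 1634–1668.

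**[H]** A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

**[IK1]** K. Iriye and D. Kishimoto, *Homotopy decomposition of diagonal arrangements*, arXiv:1403.7864.

**[IK2]** K. Iriye and D. Kishimoto, *Decompositions of suspensions of spaces involving polyhedral products*, Algebr. Geom. Topol. **16** (2016), 825–841; arXiv:1505.04889.

**[J]** I. M. James, *On H-spaces and their homotopy groups*, Quart. J. Math. Oxford (2) **11** (1960), 161–179.

**[La]** F. Labassi, *Sur les diagonales épaisses et leurs complémentaires*, J. Homotopy Relat. Struct. (result quoted from [IK2]).

**[M]** J. P. May, *A Concise Course in Algebraic Topology*, University of Chicago Press, 1999.

**[PT]** T. Panov and S. Theriault, *The homotopy theory of polyhedral products associated with flag complexes*, arXiv:1709.00388.
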